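# Cutoff and Limit Profile for Gaussian Gibbs Samplers: General Targets and Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random-scan Gibbs sampler, with arbitrary blocks, for an arbitrary Gaussian measure. We prove cutoff in total variation from polynomially large balls whenever the relaxation time is much larger than the logarithm of the dimension. We also identify the mixing time and the limit profile. No monotonicity, sparsity or symmetry is assumed.

As an application, we obtain cutoff and the limit profile for the heat-bath dynamics of the membrane model in every dimension.

## 1. Introduction and results

A sequence of Markov chains has *cutoff* if its distance to equilibrium falls from one to zero within a negligible fraction of the mixing time. For the heat-bath dynamics of random interfaces, the existing proofs of cutoff use the fact that an update preserves the order between configurations. This fails when the energy penalizes curvature instead of slope, because the conditional mean of a height then gives negative weight to some nearby heights. The standard example is the *membrane model*, which in dimension one describes a semiflexible polymer [6].

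We show that, for Gaussian measures, order plays no role. A small spectral gap is enough to force cutoff, with a universal profile (Theorem 2.2). If the slowest mode is spread out, the gap may tend to zero arbitrarily slowly and cutoff still holds (Theorem 2.5). In Section 3 we settle the cutoff problem for the membrane model, and for all polyharmonic fields, in every dimension.

### 1.1. The model

Let $V$ be a set of $n$ sites, $Q$ a positive definite $V\times V$ matrix, and
$$
\pi(d\varphi)\propto \exp\{-\tfrac12\,\varphi^{\mathsf T}Q\varphi\}\,d\varphi .
$$
We equip $\mathbb R^V$ with the energy scalar product $\langle x,y\rangle=x^{\mathsf T}Qy$ and its norm $\|\cdot\|$. Adjoints, covariances, operator inequalities and Hilbert–Schmidt norms refer to this scalar product. Thus $\pi$ is the standard Gaussian law $\mathcal N(0,I)$.

Fix a finite family of blocks $B\subseteq V$ covering $V$. Each block carries an independent Poisson clock of rate one. When it rings, the heights in $B$ are redrawn from $\pi$, conditionally on all other heights. This defines the Gibbs sampler $(\varphi_t)_{t\ge0}$. Taking the blocks to be the single sites gives the usual heat-bath, or Glauber, dynamics.

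Let $P_B$ be the orthogonal projection onto the vectors supported in $B$, and set
$$
A=\sum_B P_B,\qquad \lambda=\min\operatorname{spec}A>0 .
$$
For single-site updates, $A=(\operatorname{diag}Q)^{-1}Q$. We call $\lambda$ the gap.

Since the state space is unbounded, the initial condition must be restricted to a bounded set $\mathcal X$. We write
$$
d_x(t)=\|\mathsf P_x(\varphi_t\in\cdot)-\pi\|_{\rm TV},\qquad d_{\mathcal X}(t)=\sup_{x\in\mathcal X}d_x(t).
$$
Both functions are non-increasing. A natural choice of $\mathcal X$ is the ball $\mathcal B_r=\{\|x\|\le r\}$ with $r\ge\sqrt n$, since $\sqrt n$ is the typical norm of an equilibrium sample. All limits are taken along a sequence of models, whose index we suppress. Cutoff at time $t_*$ means that $d_{\mathcal X}((1-\varepsilon)t_*)\to1$ and $d_{\mathcal X}((1+\varepsilon)t_*)\to0$ for every $\varepsilon\in(0,1)$.

The closest earlier results concern gradient interfaces. Caputo, Labbé and Lacoin [5] proved cutoff for one-dimensional interfaces with a convex potential. Ganguly and Gheissari [8] proved it for the free field on a square of side $N$, at time $2\pi^{-2}N^2\log N$ for initial heights bounded by $N$. Their argument uses a representation by backward random walks, which has no counterpart when the update weights have both signs. We know of no earlier cutoff theorem for the heat-bath dynamics of the membrane model, and of no earlier determination of the limit profile for that of the free field.

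For general Gaussian targets, the link with the Gauss–Seidel iteration and the $L^2$ rates of convergence are classical [2, 9, 11]. Mean-square estimates for the randomized iteration [10, 13], and entropy estimates for the sampler [3], give decay at rate $\lambda$. They lead to a time $2\lambda^{-1}\log r$, which turns out to be twice the correct one. Cutoff is known for Langevin diffusions in convex potentials [12], and the profile found below is familiar from linear diffusions [4]. Our task is to control the additional randomness created by the clocks.

We do not treat non-Gaussian targets, or gaps that stay bounded away from zero.

## 2. Mixing properties of Gaussian Gibbs samplers

### 2.1. Reduction to products of projections

Under $\pi$, the vectors $P_B\varphi$ and $(I-P_B)\varphi$ are independent, and the second carries the same information as the heights outside $B$. An update of $B$ is therefore the map
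$$
\varphi\mapsto (I-P_B)\varphi+P_B\xi ,
$$
where $\xi$ is a fresh sample from $\pi$; compare [2, 9]. If $B_1,\dots,B_j$ are the blocks updated up to time $t$, put
$$
M_t=(I-P_{B_j})\cdots(I-P_{B_1}).
$$
An update transforms a covariance $C$ into $(I-P_B)C(I-P_B)+P_B$. By induction, conditionally on the clocks,
$$
\varphi_t\sim\mathcal N\bigl(M_tx,\;I-M_tM_t^*\bigr)\qquad\text{when }\varphi_0=x. \tag{1}
$$
Moreover $\frac d{dt}\mathsf EM_t=-A\,\mathsf EM_t$, so the operator
$$
D_t=M_t-e^{-tA}
$$
has mean zero. Let $\Phi$ be the standard normal distribution function and put $\Psi(a)=2\Phi(a/2)-1$. The total variation distance between $\mathcal N(m,I)$ and $\mathcal N(m',I)$ equals $\Psi(\|m-m'\|)$, which is at most $\|m-m'\|$.

**Lemma 2.1.** *For all $x$ and $t$,*
$$
d_x(t)\le \mathsf E\|M_tx\|+2\,\mathsf E\|M_t\|_{\rm HS}^2, \tag{2}
$$
$$
\bigl|d_x(t)-\Psi(\|e^{-tA}x\|)\bigr|\le \mathsf E\|D_tx\|+4\,\mathsf E\|D_t\|_{\rm HS}^2+4e^{-\lambda t}\bigl(\operatorname{tr}e^{-2tA}\bigr)^{1/2}. \tag{3}
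$$

*Proof.* Let $0\le K\le I$ have eigenvalues $\kappa_i$. If $\|K\|_{\rm HS}\le\frac12$, the relative entropy of $\mathcal N(m,I-K)$ with respect to $\mathcal N(m,I)$ is
$$
\tfrac12\sum_i\bigl(-\kappa_i-\log(1-\kappa_i)\bigr)\le\tfrac12\|K\|_{\rm HS}^2 .
$$
By Pinsker's inequality, the distance between these two laws is at most $2\|K\|_{\rm HS}$. The same bound is trivial if $\|K\|_{\rm HS}>\frac12$.

Averaging (1) over the clocks, we obtain, for any deterministic $m$,
$$
\|\mathsf P_x(\varphi_t\in\cdot)-\mathcal N(m,I)\|_{\rm TV}\le \mathsf E\|M_tx-m\|+2\,\mathsf E\|M_tM_t^*\|_{\rm HS}.
$$
The choice $m=0$ gives (2). For (3), take $m=e^{-tA}x$. Since $M_tM_t^*\le2e^{-2tA}+2D_tD_t^*$,
$$
\|M_tM_t^*\|_{\rm HS}\le 2e^{-\lambda t}\bigl(\operatorname{tr}e^{-2tA}\bigr)^{1/2}+2\|D_t\|_{\rm HS}^2 .\qquad\square
$$

### 2.2. The limit profile

**Theorem 2.2.** *Take any sequence of Gaussian measures and families of blocks. Suppose that $r\ge\sqrt n$, $r\to\infty$ and $\lambda\log r\to0$. Then, for every $s\in\mathbb R$,*
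$$
d_{\mathcal B_r}\Bigl(\frac{\log r+s}{\lambda}\Bigr)\longrightarrow \Psi(e^{-s})=2\Phi\bigl(\tfrac12e^{-s}\bigr)-1 .
$$
*In particular, there is cutoff at time $\lambda^{-1}\log r$, with a window of order $\lambda^{-1}$.*

**Remark 2.1.**

1. If $r$ is polynomial in $n$, the hypotheses reduce to $n\to\infty$ and $\lambda=o(1/\log n)$. The matrix $Q$ and the blocks enter the conclusion only through $\lambda$.
2. The condition $\lambda\log r\to0$ cannot be replaced by $\lambda\to0$. Appendix A shows that, as soon as $\lambda\log r\to\infty$, the window can be larger and the profile different.

We derive the theorem from a criterion for general sets of initial conditions, which will be used again in Section 3. Define
$$
\rho(t)=\sup_{x\in\mathcal X}\|e^{-tA}x\|,\qquad G=\max\Bigl\{1,\ \max_B\|A^{-1}P_B\|^2\Bigr\}.
$$
From $P_B\le A$ we get $\|A^{-1/2}P_B\|\le1$. Hence
$$
P_BA^{-1}P_B\le P_B,\qquad P_BA^{-2}P_B\le G\,P_B,\qquad G\le\max\{1,\lambda^{-1}\}. \tag{4}
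$$

**Proposition 2.3.** *Let $\mathcal X\subseteq\mathcal B_r$ with $r\ge\sqrt n$. Let $t_*$ satisfy $\lambda t_*\to\infty$ and $\lambda^2t_*\to0$, and write $t_s=t_*+s/\lambda$. Assume that*

1. *$\rho(t_s)\to e^{-s}$ for every $s\in\mathbb R$;*
2. *$\operatorname{tr}e^{-2t_sA}=O(1)$ for every $s\in\mathbb R$;*
3. *$\lambda^3G\,t_*\,r^2e^{-2\lambda t_*}\to0$.*

*Then $d_{\mathcal X}(t_s)\to\Psi(e^{-s})$ for every $s\in\mathbb R$.*

The proposition rests on the following bound on the fluctuations of $M_t$, which we prove at the end of this subsection. It holds for every Gaussian sampler.

**Lemma 2.4.** *Put $\theta=\lambda/(1+2\lambda)$. For all $x$ and all $t\ge0$,*
$$
\int_{t+1/\lambda}^\infty\mathsf E\|D_ux\|^2\,du\le \lambda G(1+\lambda t)\,e^{-2\theta t}\|x\|^2+\|e^{-tA}x\|^2 . \tag{5}
$$
*In addition,*
$$
\mathsf E\|M_tx\|^2\le(1+\lambda^{-1})\,e^{-2\lambda t/(1+\lambda)}\|x\|^2 . \tag{6}
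$$

*Proof of Proposition 2.3.* The assumptions on $t_*$ imply $\lambda\to0$. Fix $s\in\mathbb R$ and $\varepsilon\in(0,1)$, and let
$$
\mathcal E_x(u)=\mathsf E\|D_ux\|^2+\mathsf E\|D_u\|_{\rm HS}^2 .
$$
Apply (5), with $t=t_{s-2}$, to $x\in\mathcal X$ and to each vector of an orthonormal basis. Since $\|x\|^2+n\le2r^2$, summing gives
$$
\lambda\int_{t_{s-1}}^\infty\mathcal E_x(u)\,du\le 2\lambda^2G(1+\lambda t)e^{-2\theta t}r^2+\lambda\rho(t)^2+\lambda\operatorname{tr}e^{-2tA}.
$$
We have $\theta\ge\lambda-2\lambda^2$ and $\lambda^2t_*\to0$, so $e^{-2\theta t}=O(e^{-2\lambda t_*})$. The three terms on the right therefore tend to zero, by assumptions 3, 1 and 2 respectively.

It follows that, for each $x\in\mathcal X$, there are times
$$
u_-\in[t_{s-\varepsilon},t_s],\qquad u_+\in[t_s,t_{s+\varepsilon}]
$$
with $\mathcal E_x(u_\pm)=o(1)$. These times may depend on $x$, but the error is uniform in $x$. By (3), assumption 2 and $\lambda t_*\to\infty$,
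$$
d_x(u_\pm)=\Psi(\|e^{-u_\pm A}x\|)+o(1).
$$
Both $d_x(u)$ and $\|e^{-uA}x\|$ are non-increasing in $u$. Consequently
$$
\Psi(\|e^{-t_{s+\varepsilon}A}x\|)-o(1)\le d_x(t_s)\le\Psi(\|e^{-t_{s-\varepsilon}A}x\|)+o(1).
$$
Take the supremum over $x$,use assumption 1, and let $\varepsilon\downarrow0$. $\square$

*Proof of Theorem 2.2.* For $\mathcal X=\mathcal B_r$ we have $\rho(t)=re^{-\lambda t}$. Choose $t_*=\lambda^{-1}\log r$. Then $\rho(t_s)=e^{-s}$ and
$$
\operatorname{tr}e^{-2t_sA}\le nr^{-2}e^{-2s}\le e^{-2s}.
$$
The quantity in assumption 3 equals $\lambda^2G\log r$. By (4), it is eventually at most $\lambda\log r$, which tends to zero. Proposition 2.3 now applies. $\square$

It remains to establish Lemma 2.4. We use the evolution equation for second moments, which appears for Kaczmarz iterations in [1], and test it against polynomials in $A^{-1}$. Negative norms of this kind are a familiar tool in the hydrodynamics of interfaces; see [7].

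*Proof of Lemma 2.4.* Write $y_t=M_tx$, $m_t=e^{-tA}x$ and $z_t=D_tx=y_t-m_t$. For a self-adjoint operator $W$, put
$$
\mathcal TW=\sum_BP_BWP_B,\qquad \mathcal LW=AW+WA-\mathcal TW .
$$
For each $B$, the process $y_t$ jumps to $(I-P_B)y_t$ at rate one. Therefore
$$
\frac d{dt}\mathsf E\langle y_t,Wy_t\rangle=-\mathsf E\langle y_t,(\mathcal LW)y_t\rangle . \tag{7}
$$
Subtracting the derivative of $\langle m_t,Wm_t\rangle$ and using $\mathsf Ez_t=0$, we get
$$
\frac d{dt}\mathsf E\langle z_t,Wz_t\rangle=-\mathsf E\langle z_t,(\mathcal LW)z_t\rangle+\langle m_t,(\mathcal TW)m_t\rangle . \tag{8}
$$

*First choice of $W$.* Let $W_1=I+A^{-1}$. By (4), $\mathcal TW_1\le2A$, and so
$$
\mathcal LW_1\ge2I\ge\frac{2\lambda}{1+\lambda}\,W_1 .
$$
Since $I\le W_1\le(1+\lambda^{-1})I$, equation (7) yields (6).

Set $F_1(t)=\mathsf E\langle z_t,W_1z_t\rangle$. As $\frac d{dt}\|m_t\|^2=-2\langle m_t,Am_t\rangle$, equation (8) gives
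$$
\frac d{dt}\bigl(F_1(t)+\|m_t\|^2\bigr)\le-2\,\mathsf E\|z_t\|^2 .
$$
Hence, for every $v\ge0$,
$$
2\int_v^\infty\mathsf E\|z_u\|^2du\le F_1(v)+\|m_v\|^2 . \tag{9}
$$

*Second choice of $W$.* To control $F_1$, let
$$
U=I+G^{-1}A^{-1},\qquad W_2=2I+A^{-1}U=2I+A^{-1}+G^{-1}A^{-2}.
$$
By (4), $\mathcal TW_2\le4A$. Also $AW_2+W_2A=4A+2U$ and $W_2\le(2+\lambda^{-1})U$. Thus
$$
\mathcal LW_2\ge2U\ge2\theta W_2 .
$$
For $F_2(t)=\mathsf E\langle z_t,W_2z_t\rangle$, equation (8) implies
$$
F_2'(t)\le-2\,\mathsf E\langle z_t,Uz_t\rangle+4\langle m_t,Am_t\rangle\le-2\theta F_2(t)+4\langle m_t,Am_t\rangle . \tag{10}
$$
For $a\ge\lambda$, writing $a=(a-\lambda)+\lambda$ shows that
$$
\int_0^ta\,e^{-2(a-\lambda)v}\,dv\le\tfrac12+\lambda t .
$$
Since $F_2(0)=0$ and $\theta\le\lambda$, Grönwall's inequality and the spectral theorem give
$$
F_2(t)\le4e^{-2\theta t}\int_0^te^{2\lambda v}\langle m_v,Am_v\rangle\,dv\le(2+4\lambda t)\,e^{-2\theta t}\|x\|^2 .
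$$
Now integrate the first inequality of (10) over $[t,\infty)$. Because $W_1\le GU$,
$$
\int_t^\infty F_1(v)\,dv\le\frac G2\bigl(F_2(t)+2\|m_t\|^2\bigr)\le2G(1+\lambda t)\,e^{-2\theta t}\|x\|^2 .
$$
Averaging (9) over $v\in[t,t+1/\lambda]$ and inserting this estimate proves (5). $\square$

### 2.3. Slowly vanishing gap

When $\lambda\log r$ does not tend to zero, the preceding comparison is no longer available. Cutoff survives if a slowest mode is not concentrated on a few blocks.

**Theorem 2.5.** *Suppose that $r\ge\sqrt n$, $r\to\infty$ and $\lambda\to0$. Suppose also that, for some fixed $c>0$, there is a vector $\psi$ with*
$$
A\psi=\lambda\psi,\qquad\|\psi\|=1,\qquad\max_B\|P_B\psi\|^2\le\lambda r^{-c}. \tag{11}
$$
*Then $d_{\mathcal B_r}$ has cutoff at time $\lambda^{-1}\log r$.*

*Proof.* It is enough to argue along subsequences. By Theorem 2.2, we may assume that $\lambda\log r$ is bounded away from zero, so that $\lambda^{-1}=O(\log r)$. Fix $\varepsilon\in(0,1)$.

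*Upper bound.* Let $t=(1+\varepsilon)\lambda^{-1}\log r$ and $x\in\mathcal B_r$. By (6), both $\mathsf E\|M_tx\|^2$ and $\mathsf E\|M_t\|_{\rm HS}^2$ are at most $r^{-2\varepsilon+o(1)}$. Thus $d_{\mathcal B_r}(t)\to0$ by (2).

*Lower bound.* Let $t=(1-\varepsilon)\lambda^{-1}\log r$ and $x=r\psi$. Following Wilson [14], we use $\langle\psi,\varphi_t\rangle$ as a test statistic. Its mean is $re^{-\lambda t}=r^\varepsilon$. By (1), its variance is at most $1+\operatorname{Var}\langle\psi,y_t\rangle$, where $y_t=M_tx$.

Put $f(u)=\mathsf E\|y_u\|^2$. Equation (7) with $W=I$ gives $f'(u)=-\sum_B\mathsf E\|P_By_u\|^2$. Next take $W$ to be the projection onto $\psi$. By (11),
$$
\frac d{du}\Bigl(e^{2\lambda u}\,\mathsf E\langle\psi,y_u\rangle^2\Bigr)=e^{2\lambda u}\sum_B\mathsf E\langle P_B\psi,P_By_u\rangle^2\le-\lambda r^{-c}e^{2\lambda u}f'(u).
$$
Integrating by parts and using (6), we find
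$$
\frac{\operatorname{Var}\langle\psi,y_t\rangle}{r^2e^{-2\lambda t}}\le\lambda r^{-c}\Bigl(1+2(1+\lambda)\,t\,e^{2\lambda^2t}\Bigr)\le r^{-c+o(1)} .
$$
By Chebyshev's inequality, $\langle\psi,\varphi_t\rangle>r^\varepsilon/2$ with probability tending to one. Under $\pi$ the same statistic is standard normal, so $d_x(t)\to1$. $\square$

**Corollary 2.6.** *Let $Q$ be invariant under a transitive group of permutations of $V$, and consider single-site updates. If $n\to\infty$, $\lambda\to0$ and $\sqrt n\le r\le n^{C}$ for a fixed $C$, then $d_{\mathcal B_r}$ has cutoff at time $\lambda^{-1}\log r$.*

*Proof.* The diagonal of $Q$ is constant, and we may scale it to one. Then $A=Q$. Let $m$ be the multiplicity of $\lambda$, and let $g$ be a standard Gaussian vector of its eigenspace, for the Euclidean scalar product.

By transitivity, each $g_i$ has variance $m/n$. Hence $\max_ig_i^2\le8(m/n)\log n$ with probability tending to one. By the Paley–Zygmund inequality, $\sum_ig_i^2\ge m/4$ with probability at least $3/16$. Choose $g$ with both properties and set $\psi=g/\|g\|$. Then
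$$
\|P_{\{i\}}\psi\|^2=\frac{\lambda g_i^2}{\sum_jg_j^2}\le\frac{32\lambda\log n}{n},
$$
which gives (11). $\square$

## 3. Relaxation of a clamped membrane

We now consider lattice fields, started from configurations with uniformly bounded heights. Fix integers $d,k\ge1$. Let $V=\{1,\dots,N\}^d$, and extend all configurations by zero outside $V$. Define
$$
\varphi^{\mathsf T}Q\varphi=\frac1{q}\sum_{i\in\mathbb Z^d}\varphi_i\,\bigl((-\Delta)^k\varphi\bigr)_i .
$$
Here $\Delta$ is the Laplacian of $\mathbb Z^d$, and $q$ is the diagonal entry of $(-\Delta)^k$. The case $k=1$ is the free field and the case $k=2$ is the membrane model. We use single-site updates, so that $A=Q$.

**Theorem 3.1.** *Let $\mathcal X=\{x:\max_i|x_i|\le L\}$, where $1\le L\le N^{C}$ for a fixed $C$, and suppose that*
$$
R:=L\,N^{d/2-k}\to\infty .
$$
*Then $\lambda\asymp N^{-2k}$, and the solution $t_*$ of $\rho(t_*)=1$ satisfies*
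$$
t_*=\lambda^{-1}\bigl(\log R+O(1)\bigr).
$$
*Moreover, for every $s\in\mathbb R$,*
$$
d_{\mathcal X}(t_*+s/\lambda)\longrightarrow2\Phi\bigl(\tfrac12e^{-s}\bigr)-1 .
$$
*For $k=1$, one has more precisely*
$$
t_*=\frac{2N^2}{\pi^2}\Bigl(\log R+\log\Bigl[\frac{\pi}{\sqrt2}\Bigl(\frac{2\sqrt2}{\pi}\Bigr)^{d}\Bigr]+o(1)\Bigr). \tag{12}
$$

**Remark 3.1.**

1. Up to constants, $R$ is the energy norm of a smooth bump of height $L$ and width $N$. The condition $R\to\infty$ says that such a bump can be distinguished from equilibrium.
2. For the membrane model with $L=N^2$, cutoff occurs at time $\frac d{2\lambda}\log N$. This is of order $N^4\log N$, and the window is of order $N^4$.
3. For $k=1$, $d=2$ and $L=N$, the leading term of (12) is the cutoff time found in [8]. The theorem adds the next term and the profile.

*Proof.* We check the assumptions of Proposition 2.3. Write $|\cdot|$ for the $\ell^2$ norm and $|\cdot|_1$ for the $\ell^1$ norm. Below, $c$ and $C$ denote positive constants independent of $N$.

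*Spectral estimates.* For $f$ supported in $V$, Jensen's inequality for the spectral measure of $-\Delta$ gives
$$
\Bigl(\frac{|\nabla f|^2}{|f|^2}\Bigr)^k\le q\,\frac{\|f\|^2}{|f|^2}. \tag{13}
$$
The Dirichlet eigenvalues of $-\Delta$ on $V$ are indexed by $p\in\{1,\dots,N\}^d$ and are at least $c|p|^2N^{-2}$. By (13) and the min–max principle, the eigenvalues of $A$ can be indexed in the same way so as to be at least $c|p|^{2k}N^{-2k}$. Testing against a smooth bump supported inside the box gives $\lambda\le CN^{-2k}$. Therefore $\lambda\asymp N^{-2k}$, and
$$
\operatorname{tr}e^{-2tA}\le\sum_{p\in\mathbb N^d}e^{-c|p|^{2k}}\le C\qquad\text{for }t\ge1/\lambda. \tag{14}
$$

Next, let $\delta_i$ be the indicator of the site $i$. It has energy norm one, and
$$
\|A^{-1}\delta_i\|^2=(Q^{-1})_{ii}=\sup\{f_i^2:\|f\|=1\}.
$$
If $\|f\|=1$, then $|f|\le CN^k$, and (13) gives $|\nabla f|\le CN^{k-1}$. Summing the increments of $f^2$ along a line from outside $V$ to $i$, we obtain $f_i^2\le2|f|\,|\nabla f|\le CN^{2k-1}$. Hence
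$$
\lambda G\le C/N. \tag{15}
$$

*Decay of the mean.* For $t\ge1/\lambda$, the function $a\mapsto ae^{-2ta}$ is decreasing on $[\lambda,\infty)$. Thus, for $x\in\mathcal X$,
$$
\|e^{-tA}x\|\le\sqrt\lambda\,e^{-\lambda t}|x|\le CRe^{-\lambda t}.
$$

For the reverse inequality, let $A\psi=\lambda\psi$ with $|\psi|=1$. By (13), $|\nabla\psi|^2\le CN^{-2}$. Split the Plancherel integral of $\psi$ at frequency $K/N$, as in the proof of Nash's inequality. This gives
$$
1\le C\,(K/N)^d\,|\psi|_1^2+C\,(N/K)^2\,|\nabla\psi|^2 .
$$
For a large fixed $K$, the last term is at most $\frac12$, so $|\psi|_1\ge cN^{d/2}$. The configuration $x=L\operatorname{sign}\psi$ then shows that $\rho(t)\ge L\sqrt\lambda\,|\psi|_1e^{-\lambda t}$. Altogether,
$$
cR\le e^{\lambda t}\rho(t)\le CR\qquad\text{for }t\ge1/\lambda. \tag{16}
$$

Consider $g(t)=\lambda t+\log\rho(t)$. For each $x$, the function $e^{2\lambda t}\|e^{-tA}x\|^2$ is a non-negative combination of non-increasing exponentials. Hence $g$ is convex and non-increasing. In particular, $\rho$ is continuous and strictly decreasing on $(0,\infty)$. By (16), $t_*$ is well defined for large $N$, and $\lambda t_*=\log R+O(1)$.

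Also by (16), the total decrease of $g$ on $[1/\lambda,\infty)$ is bounded. By convexity, its one-sided derivatives at any $t\ge2/\lambda$ are $O(1/t)$. For fixed $s$, this gives
$$
g(t_s)-g(t_*)=O\bigl(1/(\lambda t_*)\bigr)\to0 .
$$
Thus $\rho(t_s)\to e^{-s}$, which is assumption 1.

*The remaining assumptions.* We have $\lambda t_*\to\infty$ and $\lambda^2t_*=O(N^{-2k}\log N)\to0$. Assumption 2 follows from (14). Finally, $\mathcal X\subseteq\mathcal B_r$ with $r^2=CL^2N^d\ge n$. Since $e^{-\lambda t_*}\asymp1/R$, we get $r^2e^{-2\lambda t_*}\le C/\lambda$. By (15),
$$
\lambda^3G\,t_*\,r^2e^{-2\lambda t_*}\le C\,(\lambda G)(\lambda t_*)\le\frac{C\log N}{N}\to0 .
$$
This is assumption 3, and Proposition 2.3 gives the profile.

*The case $k=1$.* Here $\lambda=1-\cos\frac{\pi}{N+1}$ is a simple eigenvalue, and all other eigenvalues are at least $(1+c)\lambda$. At times of order $t_*$ the other modes contribute $O(Re^{-(1+c)\lambda t})$ to $\rho(t)$. Hence
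$$
1=\rho(t_*)=(1+o(1))\,L\sqrt\lambda\,|\psi|_1\,e^{-\lambda t_*}.
$$
The vector $\psi$ is a product of sines, and $|\psi|_1=(1+o(1))(2\sqrt2/\pi)^dN^{d/2}$. Since $\lambda=\frac{\pi^2}{2N^2}(1+O(1/N))$ and $\log R=O(\log N)$, formula (12) follows. $\square$

## Appendix A. The role of the condition $\lambda\log r\to0$

Take two sites, single-site updates and
$$
Q=\begin{pmatrix}1&-\gamma\\-\gamma&1\end{pmatrix},\qquad\lambda=1-\gamma .
$$
Assume that $\lambda\to0$ but $\lambda\log r\to\infty$.

The two maps $I-P_{\{i\}}$ project onto lines whose angle has cosine $\gamma$. Let $J_t$ count the updates up to time $t$ whose site differs from that of the preceding update. After the first ring, $J_t$ grows as a Poisson process of rate one, and $\|M_t\|=\gamma^{J_t}$. For the unit eigenvector $\psi$ of $\lambda$, we then have
$$
\|M_t\psi\|=(1-\lambda/2)^{1/2}\,\gamma^{J_t}.
$$

Put $\ell=\log r/\log(1/\gamma)$, so that $\lambda\sqrt\ell\to\infty$, and fix $\varepsilon>0$.

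- On the event $J_t\ge\ell+\varepsilon\sqrt\ell$, we have $r\|M_t\|\to0$. The conditional law (1) is then close to $\pi$, uniformly in $x\in\mathcal B_r$.
- On the event $J_t\le\ell-\varepsilon\sqrt\ell$, we have $\|M_t(r\psi)\|\to\infty$. The chain started at $r\psi$ is then outside any fixed ball with high probability.

The central limit theorem for $J_t$, followed by $\varepsilon\downarrow0$, gives
$$
d_{\mathcal B_r}\bigl(\ell+s\sqrt\ell\bigr)\longrightarrow\Phi(-s).
$$
The window $\sqrt\ell$ is much larger than $\lambda^{-1}$, so the profile of Theorem 2.2 fails for this sequence.
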